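\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{note}[thm]{Note}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large\bf Sharp constants for the overshoot\\ and the maximum of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the maximum of the first $n$ partial sums of a centered random walk. After normalization, its Kolmogorov distance to the half-normal law is known to be at most an absolute constant times the Lyapunov ratio $L$. We determine the asymptotically best constant: the distance is at most $\sqrt{2/\pi}\,L+O(L^{16/15})$, uniformly in $n$ and in the step distribution, and $\sqrt{2/\pi}$ cannot be lowered. We also find the best constant in Mogul'skii's inequality for the mean overshoot. For every walk with nonnegative drift and step $X$, the mean overshoot over any level is at most $\E|X|^3/\E X^2$. This improves the known bound by a factor of three and is attained. The proofs use the Wiener--Hopf factorization, a symmetrization over the order of the ladder heights, and a comparison with killed Brownian motion.
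\end{abstract}

\section{Introduction}
Let $X,X_1,X_2,\ldots$ be independent and identically distributed (i.i.d.) random variables with $\E X^2>0$ and $\E|X|^3<\infty$, and put
\[
S_0=0,\qquad S_n=X_1+\ldots+X_n,\qquad M_n=\max_{0\le k\le n}S_k .
\]
When $\E X=0$ and $\E X^2=\sigma^2$, the theorem of Erd\H{o}s and Kac \cite{ek} says that $M_n/(\sigma\sqrt n)$ converges in law to the maximum of Brownian motion on $[0,1]$. With $\Phi$ the standard normal distribution function, we write
\[
D_n(y)=\P(M_n\le y\sigma\sqrt n)-(2\Phi(y)-1),\qquad
\Delta_n=\sup_{y\ge0}|D_n(y)|,\qquad L=\frac{\E|X|^3}{\sigma^3\sqrt n}.
\]
Nagaev \cite{nag70} obtained the rate $n^{-1/2}$, and Aleshkyavichene \cite{ale} proved that
\begin{equation}\label{NA}
\Delta_n\le C_0L
\end{equation}
with an absolute constant $C_0$; see also \cite{arak}. This is the Berry--Esseen inequality for the maximum.

For the sum $S_n$, the problem of the asymptotically best constant goes back to Kolmogorov. Esseen \cite{ess} found the value $(3+\sqrt{10})/(6\sqrt{2\pi})\approx0.4097$ for step distributions that are held fixed, Chistyakov \cite{chi} established it uniformly as $L\to0$, and He and Cheng \cite{hc} recently showed that it is valid for all large $n$. For the maximum, to our knowledge, even the analogue of Esseen's result has been missing.

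The difficulty lies in the {\it overshoot}
\[
R_x=S_{\tau_x}-x,\qquad \tau_x=\min\{n\ge1:S_n>x\},\qquad x\ge0 .
\]
The corrected diffusion approximations of Siegmund and Yuh \cite{sy} and of Denisov, Tarasov and Wachtel \cite{dtw} show that $\E R_x$ enters the leading term of $D_n$, and $\E R_x$ depends on the whole distribution of $X$. Lorden's bound $\E (X^+)^2/\E X$ \cite{lor} and its extensions \cite{cha,kk} give no information at zero drift. The bound that remains finite there is due to Mogul'skii \cite{mog}:
\begin{equation}\label{Mog}
\sup_{x\ge0}\E R_x\le 3\,\frac{\E|X|^3}{\E X^2}\qquad\text{if }\E X\ge0 .
\end{equation}
It dates from 1973 and is still used with this constant, for instance in \cite{dtw}.

We determine both constants. The best constant in \eqref{Mog} is $1$, and
\begin{equation}\label{main}
\Delta_n\le\sqrt{2/\pi}\;L+CL^{16/15}
\end{equation}
with $C$ absolute. The coefficient $\sqrt{2/\pi}\approx0.7979$ is optimal. It is smaller than twice Esseen's constant, the value one might guess from the reflection principle. Neither result needs any smoothness or lattice assumption. Subsection~\ref{over} describes how the proofs are arranged.

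\section{Preliminaries and overview}
Subsection~\ref{spec} treats the examples that show optimality, Subsection~\ref{known} lists the results that we take from the literature, and Subsection~\ref{over} outlines the rest of the paper. Throughout, $\gamma=\sqrt{2/\pi}$. The letter $C$ and the $O$-symbol refer to absolute constants, which may change from line to line.

\subsection{Special cases}\label{spec}
Suppose that $\E X\ge0$ and that $X$ takes values in $\{-c,0,c\}$ with $c>0$. Then
\begin{equation}\label{ex1}
R_0=c=\E|X|^3/\E X^2 .
\end{equation}
For the simple symmetric walk we have moreover $L=n^{-1/2}$, and the reflection principle and Stirling's formula give
\begin{equation}\label{ex2}
D_n(0)=\P(M_n=0)=\binom{n}{\lfloor n/2\rfloor}2^{-n}=\gamma L+O(L^3).
\end{equation}
Gaussian steps are not extremal. For standard normal $X$, the mean overshoot tends to $-\zeta(1/2)/\sqrt{2\pi}\approx0.5826$ as $x\to\infty$ (see \cite{cp}), while $\E|X|^3/\E X^2\approx1.5958$.

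\subsection{Ladder heights and classical inequalities}\label{known}
Assume that $\E X\ge0$, and let $H=R_0$ be the strict ascending ladder height. Let $B\in[0,\infty]$ be distributed as the absolute value of the first nonpositive term among $S_1,S_2,\ldots$, with $B=\infty$ if there is no such term, and put $q=\P(B=\infty)$. We take $H$ and $B$ independent. Further, let $B_1,B_2,\ldots$ be i.i.d.\ copies of $B$, independent of $X$, with partial sums $Z_0=0,Z_1,Z_2,\ldots$.

The following facts are standard; see \cite[Chs.~XII, XVIII]{fel} and \cite[Chs.~VIII, X]{asm}. Since $\E X^2<\infty$, both $\E H$ and $\E[B;B<\infty]$ are finite. The Wiener--Hopf factorization, integrated against a Lipschitz function $\psi$, reads
\begin{equation}\label{WH}
\E\psi(X)=q\,\E\psi(H)+\E\big[\psi(H)+\psi(-B)-\psi(H-B);\,B<\infty\big],
\end{equation}
and duality gives
\begin{equation}\label{dual}
\P(H\in A)=\sum_{j=0}^\infty\P(X-Z_j\in A)\qquad\text{for Borel sets }A\subset(0,\infty).
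\end{equation}
The walk and the renewal process of its ascending ladder heights have the same overshoots. Lorden's inequality \cite{lor} for that renewal process therefore yields
\begin{equation}\label{Lor}
\sup_{x\ge0}\E R_x\le\E H^2/\E H .
\end{equation}

For centered walks we use \eqref{NA}, the classical Berry--Esseen inequality, and the bound
\begin{equation}\label{FN}
\P(M_n>x)\le C\,\frac{n\E|X|^3}{x^3}+C\exp\Big(-\frac{x^2}{Cn\sigma^2}\Big),\qquad x>0 .
\end{equation}
The last one is the Fuk--Nagaev inequality \cite{nag79} combined with $\P(M_n\ge x)\le2\P(S_n\ge x-\sigma\sqrt{2n})$, see \cite[Ch.~III]{pet}.

\subsection{Overview of the results}\label{over}
Section~\ref{sec3} bounds the right-hand side of \eqref{Lor} by $\E|X|^3/\E X^2$ (Theorem~\ref{thmA}). Extracting moment identities from \eqref{WH} is classical. It expresses the difference of the two quantities through $\E\kappa(H,B)$ for an explicit function $\kappa$, which takes both signs. We use \eqref{dual} to turn this expectation into a sum along a renewal path, and obtain positivity by permuting the steps of the path (Lemma~\ref{lemK}).

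Section~\ref{sec4} collects estimates for the walk killed at the barrier. Section~\ref{sec5} then proves \eqref{main} (Theorem~\ref{thmB}) by Lindeberg's method of telescoping along a solution of the heat equation. The error splits into an overshoot term and a third-order Taylor term. Since the step distribution may vary with $n$, a part of its third moment can come from steps of size comparable to $\sigma\sqrt n$. We show that this part contributes with a coefficient of at most $2\gamma/3$, and the remaining part with a coefficient of at most $\gamma$. The Brownian integrals involved are computed in the appendix.

We have not optimized the exponent $16/15$, and we do not decide whether $\Delta_n\le\gamma L$ holds without any remainder.

\section{The best constant for the mean overshoot}\label{sec3}
The sharp form of \eqref{Mog} is as follows.

\begin{thm}\label{thmA}
If $\E X\ge0$, then
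\begin{equation}\label{A}
\sup_{x\ge0}\E R_x\le\frac{\E H^2}{\E H}\le\frac{\E|X|^3}{\E X^2}.
\end{equation}
Equality holds throughout when $X$ takes values in $\{-c,0,c\}$.
\end{thm}

For a real parameter $r$, and for $a>0$, define
\[
\kappa(a,b)=a^3+b^3-|a-b|^3-2a^2b\quad(0\le b<\infty),\qquad \kappa(a,\infty)=a(a-r)^2 .
\]
Factoring gives
\begin{equation}\label{kap}
\kappa(a,b)=\begin{cases}b(a-b)(a-2b),& 0\le b\le a,\\ a(b-a)(3b-2a),& a\le b<\infty .\end{cases}
\end{equation}

\begin{lem}\label{lemK}
Let $B_1,B_2,\ldots$ be i.i.d.\ with values in $[0,\infty]$ and $\P(B_1>0)>0$, and let $Z_i$ be their partial sums. Let $z>0$ and $N=\min\{i:Z_i\ge z\}$. Then, for every $r$,
\[
K(z):=\E\sum_{i=1}^N\kappa(z-Z_{i-1},B_i)\ge0 .
\]
\end{lem}

\begin{proof}
The terms with $i<N$ are bounded, the last term is nonnegative, and $\E N<\infty$. Hence $K(z)$ is well defined in $(-\infty,\infty]$.

Put $\theta=z-Z_{N-1}>0$ and $U_i=Z_{N-1}-Z_i$. By \eqref{kap}, the term with index $i<N$ equals $B_i(\theta+U_i)(\theta+U_i-B_i)$. Expanding the products, we get
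\[
\sum_{i<N}\kappa(z-Z_{i-1},B_i)=\theta\sum_{i<N}B_i(z-2B_i)+2\sum_{i<j<l<N}B_iB_jB_l+\sum_{i<j<N}B_iB_j(B_j-B_i).
\]
Given $N$, the variables $B_1,\ldots,B_{N-1}$ are exchangeable. So the last sum, which is bounded by $z^3$ in modulus, has mean zero. It follows that $K(z)\ge\E V$, where
\[
V=\theta\sum_{i<N}B_i(z-2B_i)+\kappa(\theta,B_N)\ge-z^3 .
\]
Call a step {\it long} if it exceeds $z/2$. Only a long step gives a negative term in $V$, and at most one of $B_1,\ldots,B_{N-1}$ is long. We treat the events $\{B_N<\infty\}$ and $\{B_N=\infty\}$ separately.

\medskip\noindent{\it The last step is finite.}
Fix $n\ge1$. On $\{z\le Z_n<\infty\}$ define
\[
d=Z_n-z,\qquad I=\{i\le n:B_i>d\},\qquad\theta_i=B_i-d\quad(i\in I).
\]
On this event, $N=n$ if and only if $n\in I$, and in that case $\theta=\theta_n$ and $\kappa(\theta,B_n)=\theta_nd(\theta_n+3d)$. By exchangeability of $B_1,\ldots,B_n$,
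\[
n\,\E[V;N=n,B_n<\infty]=\E\Big[\sum_{i\in I}V_i;\ z\le Z_n<\infty\Big],
\]
where
\[
V_i=\theta_i\sum_{j\le n,\,j\ne i}B_j(z-2B_j)+\theta_id(\theta_i+3d).
\]
We claim that $\sum_{i\in I}V_i\ge0$ pointwise. Let $m=|I|$; there is nothing to prove if $m=0$.

If $I=\{i\}$, the steps $B_j$ with $j\ne i$ are at most $d$ and have sum less than $z$. At most one of them is long, and for that one $B_j(z-2B_j)\ge-B_j^2\ge-d^2$. Thus $V_i\ge0$.

Let $m\ge2$. For $j\notin I$ we have $z=Z_n-d\ge B_j+d\ge2B_j$, so the terms with $j\notin I$ are nonnegative. For distinct $i,j\in I$ we have $z\ge B_i+B_j+(m-3)d$, that is,
\[
z-2B_j\ge\theta_i-\theta_j+(m-3)d .
\]
Using this for both orders of $i$ and $j$, together with $B_j=\theta_j+d$, we find
\begin{equation}\label{pair}
\theta_iB_j(z-2B_j)+\theta_jB_i(z-2B_i)\ge d(\theta_i-\theta_j)^2+(m-3)\,d\,\big(2\theta_i\theta_j+d\theta_i+d\theta_j\big).
\end{equation}
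For $m\ge3$ the right-hand side is nonnegative, and the claim follows by summing over pairs. For $I=\{i,j\}$ we add the last terms of $V_i$ and $V_j$ to \eqref{pair} and obtain
\[
V_i+V_j\ge2d(\theta_i-\theta_j)^2+2d^2(\theta_i+\theta_j)\ge0 .
\]
The claim is proved, and summation over $n$ gives $\E[V;B_N<\infty]\ge0$.

\medskip\noindent{\it The last step is infinite.}
We may assume that $\P(B_1=\infty)>0$. Let $i_1<i_2$ be the indices of the first two long steps, infinite steps included, and put $w=z-Z_{i_1-1}$. The event $\{B_N=\infty\}$ is the disjoint union of
\[
E_1=\{w>0,\ B_{i_1}=\infty\}\qquad\text{and}\qquad E_2=\{N=i_2,\ B_{i_2}=\infty\}.
\]
On $E_1$ we have $\theta=w$ and $V\ge w(w-r)^2$. The variables $B_{i_1}$ and $B_{i_2}$ have the same law, and each is independent of $w$. Therefore
\begin{equation}\label{E1}
\E[V;E_1]\ge\E[w(w-r)^2;\,w>0,\,B_{i_2}=\infty]\ge\E[w(w-r)^2;E_2].
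\end{equation}
On $E_2$, write $b=B_{i_1}$. Then $\theta+b\le w\le z$, and so
\[
V\ge\theta b(z-2b)+\theta(\theta-r)^2\ge-\theta b(b-\theta)+\theta(\theta-r)^2 .
\]
Minimizing a quadratic in $r$, we also have on $E_2$
\[
w(w-r)^2+\theta(\theta-r)^2\ge\frac{\theta w}{\theta+w}(w-\theta)^2\ge\theta b\Big(b-\frac{\theta b}{\theta+w}\Big)\ge\theta b(b-\theta).
\]
Hence $V+w(w-r)^2\ge0$ on $E_2$. With \eqref{E1} this gives $\E[V;B_N=\infty]\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\psi(x)=x^2$ or $\psi(x)=|x|^3$. For $a,b\ge0$,
\[
\psi(a)+\psi(-b)-\psi(a-b)=\int_0^a\!\!\int_0^b\psi''(v-v')\,dv'\,dv .
\]
The same formula holds for the Lipschitz functions $\psi_j$ defined by $\psi_j(0)=\psi_j'(0)=0$ and $\psi_j''=\psi''\mathbf 1_{[-j,j]}$. By monotone convergence, \eqref{WH} thus extends to $\psi$. With the convention $0\cdot\infty=0$, we obtain
\begin{align}
\E X^2&=\E[2HB;B<\infty]+q\,\E H^2,\label{m2}\\
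\E|X|^3&=\E[H^3+B^3-|H-B|^3;B<\infty]+q\,\E H^3 .\label{m3}
\end{align}
By \eqref{m2}, either $q>0$ or $\E[B;B<\infty]>0$. Since $a^3+b^3-|a-b|^3\ge a^2b$, identity \eqref{m3} shows in both cases that $\E H^2<\infty$.

Choose $r=\E H^2/\E H$. Then $\kappa(H,B)$ is integrable, and
\[
r\,\E[2HB;B<\infty]=\E[2H^2B;B<\infty],\qquad q(\E H^3-r\E H^2)=q\,\E[H(H-r)^2].
\]
So \eqref{m2}, \eqref{m3} and \eqref{dual} give
\begin{align*}
\E|X|^3-r\,\E X^2=\E\kappa(H,B)
&=\int_{(0,\infty)}\P(X\in dz)\sum_{j=0}^\infty\E[\kappa(z-Z_j,B_{j+1});Z_j<z]\\
&=\int_{(0,\infty)}K(z)\,\P(X\in dz).
\end{align*}
This is nonnegative by Lemma~\ref{lemK}, which proves the second inequality in \eqref{A}. The first is \eqref{Lor}, and the statement on equality follows from \eqref{ex1}.
\end{proof}

\begin{note}
Let $\E X=0$, let $a,b\ge0$ with $a+b>0$, and let $p$ be the probability that the walk leaves $[-a,b]$ upwards. By Wald's identity, $p(a+b)-a$ is the difference of the expected excesses at the two barriers. Each of these lies between $0$ and the right-hand side of {\rm\eqref{A}}, so
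\[
\Big|p-\frac a{a+b}\Big|\le\frac{\E|X|^3}{(a+b)\,\E X^2}.
\]
The simple walk with $a=0$ and $b\to\infty$ shows that the constant in this gambler's ruin estimate is optimal.
\end{note}

\begin{note}
No constant $A<2$ satisfies $\E H^{s+1}/\E H\le A\,\E|X|^{s+2}/\E X^2$ for all $s\ge1$ and all walks with $\E X\ge0$. Indeed, let $X$ equal $-1$ or $1+h$ with equal probabilities. Then $\P(H=1+h)\ge1/2$, and $s\to\infty$ forces $A\ge\E X^2/((1+h)\E H)$. As $h\downarrow0$, the ladder height tends to zero when the first step is negative, so that $\E H\to1/2$.
\end{note}

\section{Estimates for the killed walk}\label{sec4}
From here on $\E X=0$. Since $\Delta_n\le1$, we may assume in proving \eqref{main} that $L$ is below a suitably small absolute constant. Put $\xi_i=X_i/(\sigma\sqrt n)$, $\xi=\xi_1$ and $t_k=k/n$, so that
\[
n\E\xi^2=1,\qquad n\E|\xi|^3=L,\qquad 1/n\le L^2 .
\]
Under $\P_y$, $y\ge0$, let
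\[
Y_k=y-\xi_1-\ldots-\xi_k,\qquad\tau=\min\{k:Y_k<0\},\qquad R=-Y_\tau .
\]
Write $\varphi_t$ for the centered normal density with variance $t$, $\varphi=\varphi_1$, and
\[
u(t,w)=2\Phi(w/\sqrt t)-1,\qquad t>0,\ w\in\mathbb R .
\]
Primes on $u$ denote derivatives in $w$. The function $u$ is odd in $w$, and $u'=2\varphi_t$, $\partial_tu=u''/2$. In this notation $D_n(y)=\P_y(\tau>n)-u(1,y)$, while \eqref{NA} and Theorem~\ref{thmA} state that, for all $y\ge0$ and $k\ge1$,
\begin{equation}\label{basic}
\P_y(\tau>k)=u(t_k,y)+O(L/\sqrt{t_k}),\qquad \E_yR\le L .
\end{equation}
We compare the measure
\[
Q_t(A)=\P_y\big(Y_{\lfloor nt\rfloor}\in A,\ \tau>\lfloor nt\rfloor\big)
\]
on $[0,\infty)$ with the density $p_t(w)=\varphi_t(w-y)-\varphi_t(w+y)$ of killed Brownian motion. All estimates below are uniform in $y$. The first two lemmas use the familiar reflection and time reversal arguments; compare \cite{dtw}.

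\begin{lem}\label{lemQ}
For $0<t\le1$ and $w\ge0$,
\begin{equation}\label{Q1}
\Big|Q_t([w,\infty))-\int_w^\infty p_t(v)\,dv\Big|\le C(L^2/t)^{1/3}.
\end{equation}
Consequently, if $f$ is absolutely continuous and vanishes at $+\infty$, then
\begin{equation}\label{Q2}
\Big|\int f\,dQ_t-\int_0^\infty fp_t\Big|\le C(L^2/t)^{1/3}\int_0^\infty|f'| .
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda=L/\sqrt t$, which we may assume to be small, and let $k=\lfloor nt\rfloor$. Then $1/k=O(\lambda^2)$, and replacing $t_k$ by $t$ in a normal distribution function costs $O(\lambda^2)$. For $w=0$, \eqref{Q1} follows from \eqref{basic}. For $w>0$,
\[
Q_t([w,\infty))=\P_y(Y_k\ge w)-\P_y(Y_k\le-w)-\E_y\big[\mathbf 1_{\{Y_k\ge w\}}-\mathbf 1_{\{Y_k\le-w\}};\,\tau\le k\big].
\]
By the Berry--Esseen inequality, the first two terms together equal $\int_w^\infty p_t+O(\lambda)$.

For the third term put $l=\lceil k\lambda^{2/3}\rceil\le k/2$. From \eqref{basic} and $|\partial_tu|\le C/t$ we get $\P_y(k-l<\tau\le k)=O(\lambda^{2/3})$. On $\{\tau\le k-l\}$ we condition on the path up to $\tau$ and apply the Berry--Esseen inequality to the remaining steps. By the symmetry of the normal law, the conditional probabilities of $\{Y_k\ge w\}$ and $\{Y_k\le-w\}$ differ by at most $C(L+R)/\sqrt{t_l}$. The mean of this bound is $O(L/\sqrt{t_l})=O(\lambda^{2/3})$. This proves \eqref{Q1}, and \eqref{Q2} follows by integration by parts.
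\end{proof}

\begin{lem}\label{lemS}
For $1/2\le t\le1$ and $w\ge0$, we have $Q_t([0,w])\le C(w+L)^2$.
\end{lem}

\begin{proof}
Let $k=\lfloor nt\rfloor$ and $l=\lfloor k/2\rfloor$. If $\tau>k$ and $Y_k\le w$, then $-(\xi_k+\ldots+\xi_{k-i+1})\le w$ for $1\le i\le l$. By \eqref{basic} for the steps $-\xi_i$, this condition on the last $l$ steps has probability at most $C(w+L)$. Given these steps, the Berry--Esseen inequality for the first $k-l$ steps bounds the probability of $\{0\le Y_k\le w\}$ by $C(w+L)$.
\end{proof}

We split the third moment at the level $\eta=L^{2/7}$:
\[
L_1=n\E[|\xi|^3;|\xi|\le\eta],\qquad L_2=L-L_1 .
\]
The next lemma shows that crossings by a small step are controlled by $L_1$. Its proof applies Theorem~\ref{thmA} to a walk that need not be centered.

\begin{lem}\label{lemT}
For $y\ge0$, we have $\E_y[R;\,\tau\le n,\ \xi_\tau\le\eta]\le L_1+CL^{1+2/21}$.
\end{lem}

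\begin{proof}
Let $\nu$ be the first index with $|\xi_\nu|>\eta$. Since $\xi_\tau>0$, the event in the lemma excludes $\nu=\tau$. By the Markov property at $\nu$ and \eqref{basic},
\[
\E_y[R;\,\nu<\tau,\ \nu\le n]\le L\,n\P(|\xi|>\eta)\le L^2/\eta^3=L^{8/7}.
\]

To handle $\{\tau<\nu\}$, put $\alpha=L^{2/3}/\eta^2=L^{2/21}$ and mark each index with probability $\alpha/n$, independently of everything else. Let $\tilde\xi_i=L^{1/3}$ if $i$ is marked, and $\tilde\xi_i=\xi_i\mathbf 1_{\{|\xi_i|\le\eta\}}$ otherwise. We have
\[
\big|\E[\xi;|\xi|\le\eta]\big|\le\frac L{n\eta^2}=\frac\alpha n\,L^{1/3},\qquad n\E[\xi^2;|\xi|>\eta]\le\frac L\eta\le\alpha ,
\]
and therefore
\[
\E\tilde\xi_1\ge0,\qquad n\E\tilde\xi_1^2\ge1-2\alpha,\qquad n\E|\tilde\xi_1|^3\le L_1+\alpha L .
\]
With probability at least $1-\alpha$ none of the first $n$ indices is marked. In that case the two walks have the same overshoot on $\{\tau\le n,\ \tau<\nu\}$. Theorem~\ref{thmA} for the steps $\tilde\xi_i$ now gives
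\[
(1-\alpha)\,\E_y[R;\,\tau\le n,\ \tau<\nu]\le\frac{L_1+\alpha L}{1-2\alpha},
\]
and the lemma follows.
\end{proof}

\section{Behavior of $\Delta_n$ as $L\to0$}\label{sec5}
We can now prove \eqref{main}, in a form that distinguishes the two signs of the error.

\begin{thm}\label{thmB}
There is an absolute constant $C$ such that, for every centered step distribution with positive variance and finite third moment, every $n\ge1$ and every $y\ge0$,
\begin{equation}\label{B}
-\tfrac13\gamma L-CL^{16/15}\le D_n(y)\le\gamma L+CL^{16/15}.
\end{equation}
Moreover, with the supremum taken over all such distributions and all $n$,
\begin{equation}\label{lim}
\lim_{\ell\downarrow0}\ \sup_{L\le\ell}\frac{\Delta_n}{L}=\sqrt{\frac2\pi}.
\end{equation}
\end{thm}

\begin{proof}
The limit \eqref{lim} follows from \eqref{B} and \eqref{ex2}, and it suffices to prove \eqref{B} for small $L$. Put
\[
j=\lceil nL^{1/7}\rceil,\qquad\delta=j/n,\qquad m=n-j,\qquad s_k=1-t_k,\qquad\eps=L^{1/14}.
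\]
Then $L^{1/7}\le\delta\le2L^{1/7}$, and each of the quantities
\[
\sqrt\delta,\qquad\eta\delta^{-3/2},\qquad L^{2/3}\eta^{-2},\qquad L^{2/3}\delta^{-1/2},\qquad L\delta^{-5/2}
\]
is $O(\eps)$.

\medskip\noindent{\it Removing the last $j$ steps.}
Let $e(w)=\P_w(\tau>j)-u(\delta,w)$. By the Markov property,
\[
\P_y(\tau>n)=\E_y[u(\delta,Y_m);\tau>m]+\int e\,dQ_{1-\delta}.
\]
From \eqref{basic} we have $|e|\le CL/\sqrt\delta$. Let $w_0$ be a sufficiently large absolute multiple of $\sqrt{\delta\log(1/L)}$. For $w>w_0$, \eqref{FN} gives
\[
|e(w)|\le\P_w(\tau\le j)+1-u(\delta,w)\le C\delta Lw^{-3}+CL^2 .
\]
By Lemma~\ref{lemS}, $Q_{1-\delta}([0,w])\le Cw^2$ for $w\ge w_0$, so the integral of $w^{-3}$ over $(w_0,\infty)$ with respect to $Q_{1-\delta}$ is at most $C/w_0$. Hence
\begin{equation}\label{end}
\int|e|\,dQ_{1-\delta}\le C\Big(\frac{Lw_0^2}{\sqrt\delta}+\frac{\delta L}{w_0}+L^2\Big)=O\big(L\eps\log(1/L)\big).
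\end{equation}

\medskip\noindent{\it Telescoping.}
As $u$ is odd in $w$, summing the increments of $u(s_k,Y_k)$ up to time $\min(\tau,m)$ gives
\[
\E_y[u(\delta,Y_m);\tau>m]-A_1-u(1,y)=\sum_{k=0}^{m-1}\int\big(\E u(s_{k+1},w-\xi)-u(s_k,w)\big)\,Q_{t_k}(dw),
\]
where
\[
A_1=\E_y[u(s_\tau,R);\tau\le m]\ge0 .
\]
By Taylor's formula and the heat equation,
\begin{align*}
u(s_k,w)&=u(s_{k+1},w)+\frac{u''(s_{k+1},w)}{2n}+O(n^{-2}\delta^{-2}),\\
\E u(s_{k+1},w-\xi)&=u(s_{k+1},w)+\frac{u''(s_{k+1},w)}{2n}-\frac12\E\Big[\xi^3\int_0^1(1-v)^2u'''(s_{k+1},w-v\xi)\,dv\Big].
\end{align*}
Combining these formulas with \eqref{end}, we arrive at
\begin{equation}\label{split}
D_n(y)=A_1+A_2+O\big(L\eps\log(1/L)\big),
\end{equation}
with
\[
A_2=-\frac n2\,\E\Big[\xi^3\int_0^1(1-v)^2J_n(v\xi)\,dv\Big],\qquad J_n(a)=\frac1n\sum_{k=0}^{m-1}\int u'''(s_{k+1},w-a)\,Q_{t_k}(dw).
\]

\medskip\noindent{\it The Taylor term $A_2$.}
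We show that, uniformly in $a$,
\begin{equation}\label{JJ}
J_n(a)=J(a)+O(\eps),\qquad J(a):=\int_0^1\Big(\int_0^\infty p_t(w)\,u'''(1-t,w-a)\,dw\Big)dt .
\end{equation}
First, $J_n(a)$ differs from $\int_0^{1-\delta}\int u'''(1-t,w-a)\,Q_t(dw)\,dt$ by $O(n^{-1}\delta^{-5/2})$. Next, $u'''(s,\cdot)$ has total variation $O(s^{-3/2})$. By \eqref{Q2}, replacing $Q_t$ by $p_t$ therefore costs at most
\[
CL^{2/3}\int_0^{1-\delta}t^{-1/3}(1-t)^{-3/2}\,dt=O(L^{2/3}\delta^{-1/2}).
\]
Finally, for $t\ge1/2$ we have $p_t(0)=0$ and $|p_t'|\le C$. An integration by parts bounds the modulus of the inner integral in \eqref{JJ} by $C\int_{\mathbb R}|u''(1-t,w)|\,dw=O((1-t)^{-1/2})$. The range $1-\delta<t<1$ thus contributes $O(\sqrt\delta)$, and \eqref{JJ} follows.

By \eqref{Jb} in the appendix, $|J(a)|\le2\gamma$ and $J(a)=2y^2\varphi(y)+O(|a|)$ for $a\ne0$. Using the first bound when $|\xi|>\eta$ and the second when $|\xi|\le\eta$, we obtain
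\begin{equation}\label{A2}
|A_2|\le\tfrac13y^2\varphi(y)L_1+\tfrac13\gamma L_2+O(L\eps).
\end{equation}
Since $A_1\ge0$, $y^2\varphi(y)\le\gamma$ and $\eps\log(1/L)=O(L^{1/15})$, this already proves the lower bound in \eqref{B}.

\medskip\noindent{\it Crossings by a large step.}
Let $g(t)=2\varphi_{1-t}(0)=\gamma(1-t)^{-1/2}$. Then $u(s_\tau,R)\le g(t_\tau)R$, so that $A_1\le A_1^>+A_1^{\le}$ with
\[
A_1^>=\E_y[g(t_\tau)R;\,\tau\le m,\ \xi_\tau>\eta],\qquad A_1^{\le}=\E_y[g(t_\tau)R;\,\tau\le m,\ \xi_\tau\le\eta].
\]
Summing over the values of $\tau$, we have $A_1^>=n\E[\Lambda(\xi);\xi>\eta]$, where
\[
\Lambda(a)=\frac1n\sum_{k=0}^{m-1}g(t_{k+1})\int(a-w)^+\,Q_{t_k}(dw),\qquad a>0 .
\]
Passing from the sum to an integral costs $O(an^{-1}\delta^{-3/2})$, and by \eqref{Q2} replacing $Q_t$ by $p_t$ costs $O(aL^{2/3})$. With \eqref{gp} from the appendix we get
\[
\Lambda(a)\le\int_0^a(a-w)\int_0^1g(t)p_t(w)\,dt\,dw+CaL^{2/3}\le\tfrac13\gamma a^3+CaL^{2/3}.
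\]
Since $n\E[\xi;\xi>\eta]\le L/\eta^2$, it follows that
\begin{equation}\label{big}
A_1^>\le\tfrac13\gamma L_2+O(L\eps).
\end{equation}

\medskip\noindent{\it Crossings by a small step.}
Let $\rho=\min\{k\ge0:Y_k<\eta\}$. If $\xi_\tau\le\eta$, then $\rho<\tau$. If also $\tau\le m$, then $g(t_\tau)\le g(t_\rho)+C\delta^{-3/2}(t_\tau-t_\rho)$. The Markov property at $\rho$ and Lemma~\ref{lemT} give
\begin{equation}\label{sm1}
A_1^{\le}\le\E_y[g(t_\rho);\rho\le m]\,(L_1+CL\eps)+C\delta^{-3/2}\sup_{0\le w<\eta}\E_w[t_\tau R;\tau\le n].
\end{equation}
For $0\le w<\eta$, the Markov property and both parts of \eqref{basic} yield
\[
\E_w[t_\tau R;\tau\le n]\le\frac1n\sum_{k=0}^{n-1}\E_w[R;\tau>k]\le\frac Ln\sum_{k=0}^{n-1}\P_w(\tau>k)\le CL\eta .
\]
So the second term in \eqref{sm1} is $O(L\eps)$.

For the first term we claim that
\begin{equation}\label{sm2}
\E_y[g(t_\rho);\rho\le m]\le2\varphi(y)+O(\eps).
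\end{equation}
If $y<\eta$, then $\rho=0$ and the left-hand side is $2\varphi(0)=2\varphi(y)+O(\eta)$. If $y\ge\eta$, then $\rho$ has the law of $\tau$ under $\P_{y-\eta}$. Let $T$ be the time at which Brownian motion started at $y-\eta$ hits zero. By \eqref{Q1} with $w=0$, the distribution functions of $t_\rho$ and $T$ differ at $t\le1$ by at most $C(L^2/t)^{1/3}$. Integration by parts on $[0,1-\delta]$ and \eqref{hit} then give
\[
\E_y[g(t_\rho);\rho\le m]\le\E[g(T);T<1]+CL^{2/3}\delta^{-1/2}=2\varphi(y-\eta)+O(\eps).
\]
This proves \eqref{sm2}, and hence
\begin{equation}\label{small}
A_1^{\le}\le2\varphi(y)L_1+O(L\eps).
\end{equation}

\medskip\noindent{\it Conclusion.}
Inserting \eqref{A2}, \eqref{big} and \eqref{small} into \eqref{split}, we find
\[
D_n(y)\le\gamma\,e^{-y^2/2}\Big(1+\frac{y^2}6\Big)L_1+\frac23\gamma L_2+O\big(L\eps\log(1/L)\big).
\]
The first two terms add up to at most $\gamma L$, and the remainder is $O(L^{16/15})$. This is the upper bound in \eqref{B}.
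\end{proof}

\begin{note}
The walk in {\rm\eqref{ex2}} does not depend on $n$. Hence the supremum over all centered step distributions of $\limsup_{n\to\infty}\Delta_n/L$ also equals $\sqrt{2/\pi}$. This is the counterpart for the maximum of Esseen's theorem {\rm\cite{ess}}.
\end{note}

\appendix
\section{Integrals for killed Brownian motion}
Let $W$ be Brownian motion started at $y\ge0$, and let $T$ be its hitting time of zero. As a function of $t$, $\varphi_t(b)$ has Laplace transform $e^{-|b|\sqrt{2\lambda}}/\sqrt{2\lambda}$, and $\E e^{-\lambda T}=e^{-y\sqrt{2\lambda}}$. Comparing transforms of convolutions gives, for $b\ge0$,
\begin{equation}\label{hit}
\E[\varphi_{1-T}(b);T<1]=\varphi(y+b),\qquad\int_0^1\varphi_t(b)\varphi_{1-t}(0)\,dt=\int_b^\infty\varphi(v)\,dv .
\end{equation}
With $g(t)=2\varphi_{1-t}(0)$, the second identity implies that, for $w\ge0$,
\begin{equation}\label{gp}
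\int_0^1g(t)p_t(w)\,dt=2\int_{|y-w|}^{y+w}\varphi(v)\,dv\le4w\varphi(0)=2\gamma w .
\end{equation}

Next we evaluate $J(a)$ in \eqref{JJ} for $a\ne0$. Put $b=|a|$. The process $u'''(1-t,W_t-a)$ is a bounded martingale on each compact subinterval of $[0,1)$, and $u'''$ is even in $w$. By optional stopping,
\[
\int_0^\infty p_t(w)u'''(1-t,w-a)\,dw=u'''(1,y-a)-\E[u'''(1-T,b);T\le t].
\]
Since $u'''(s,b)$ is bounded in $s$, we may integrate over $0<t<1$ to get
\[
J(a)=u'''(1,y-a)-\E[(1-T)u'''(1-T,b);T<1].
\]
Now $s\,u'''(s,b)=-2\,\partial_b(b\varphi_s(b))$, which is bounded uniformly in $s\in(0,1]$ for $b$ away from zero. We can therefore multiply the first identity in \eqref{hit} by $b$ and differentiate under the expectation. This gives
\[
J(a)=2\big((y-a)^2-1\big)\varphi(y-a)+2\big(1-b(y+b)\big)\varphi(y+b).
\]
We have $|z^2-1|\varphi(z)\le\varphi(0)$ for all $z$, and $|1-bz|\le\max(1,z^2-1)$ for $0\le b\le z$. Each of the two terms is thus at most $\gamma$ in modulus. Furthermore, $\varphi(z)$ and $z^2\varphi(z)$ are Lipschitz, and $z\varphi(z)$ is bounded. Hence, uniformly in $y\ge0$,
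\begin{equation}\label{Jb}
|J(a)|\le2\gamma,\qquad J(a)=2y^2\varphi(y)+O(|a|).
\end{equation}

\end{document}
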